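\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Fuchsian buildings with discrete cocompact automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a uniform lattice in a thick Fuchsian building can be its own quasi-isometry group. Let $\Gamma$ be a finite thick generalized $m$-gon with $m\ge 3$. Such a lattice exists in a building with square chambers and vertex links $\Gamma$ if and only if $\Gamma$ is not superstar-transitive, a condition that excludes only finitely many $\Gamma$. In particular, uniform lattices in thick hyperbolic buildings can be graphically discrete. We also count the quasi-isometry classes of these lattices.
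\end{abstract}

\maketitle

\section{Introduction}

This note concerns the symmetries of hyperbolic buildings. We answer the following question in the negative: if a thick, locally finite hyperbolic building admits a uniform lattice, must its automorphism group be non-discrete?

A \emph{generalized $m$-gon} is a connected bipartite graph $\Gamma$ of diameter $m$ and girth $2m$. It is \emph{thick} if all valences are at least $3$. A \emph{$\Gamma$-complex} is a connected square complex in which every vertex link is isomorphic to $\Gamma$. When $\Gamma$ is finite and thick and $m\geq 3$, a simply connected $\Gamma$-complex is a Fuchsian building (see Section 2.2). The standard example is the Davis complex of the right-angled Coxeter group $W_\Gamma$.

For a vertex $u$ of $\Gamma$, let $\lk(u)$ be the set of its neighbors and $\st(u)$ the union of the edges containing it. The star of an edge $uw$ is $\st(u)\cup\st(w)$. The graph $\Gamma$ is \emph{superstar-transitive} if every isomorphism between two vertex stars, and every isomorphism between two edge stars, extends to an automorphism of $\Gamma$.

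We call a finitely generated group $G$ \emph{rigid} if left multiplication defines an isomorphism from $G$ onto its quasi-isometry group $\QI(G)$. We determine exactly which links allow a rigid lattice.

\begin{theorem}\label{main}
Let $\Gamma$ be a finite thick generalized $m$-gon with $m\ge3$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is not superstar-transitive.
\item Some simply connected $\Gamma$-complex has a discrete, cocompact automorphism group.
\item Some finite $\Gamma$-complex has a rigid fundamental group.
\end{enumerate}
\end{theorem}

Condition (1) holds for every projective plane of order at least $4$, and it fails for only finitely many $\Gamma$ altogether (Proposition \ref{finite}). The groups in (3) are torsion-free hyperbolic groups with Menger curve boundary.

Following Margolis--Shepherd--Stark--Woodhouse \cite{MSSW}, a finitely generated group is \emph{graphically discrete} if, whenever it acts geometrically on a connected locally finite graph $Y$, the group $\Aut(Y)$ has a compact open normal subgroup.

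\begin{corollary}\label{cor1}
Let $G$ be a group as in Theorem \ref{main}(3), and let $\Lambda$ be a finitely generated group quasi-isometric to $G$. Then $\Lambda$ maps with finite kernel onto a finite index subgroup of $G$, and $\Lambda$ is graphically discrete. In particular, there are graphically discrete uniform lattices in thick Fuchsian buildings.
\end{corollary}

Rigid lattices are plentiful as soon as they exist. The next two statements are analogs of theorems of Gelander--Levit \cite{GL14} and Belolipetsky--Lubotzky \cite{BL05} on hyperbolic manifolds.

\begin{theorem}\label{count}
Suppose that $\Gamma$ satisfies the conditions of Theorem \ref{main}. There are constants $0<c<C$ such that, for all large $n$, the rigid fundamental groups of $\Gamma$-complexes with at most $n$ vertices form between $n^{cn}$ and $n^{Cn}$ quasi-isometry classes.
\end{theorem}

\begin{corollary}\label{cor2}
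For such $\Gamma$ and any finite group $K$, there is a finite $\Gamma$-complex whose fundamental group $\Lambda$ is normal in $\QI(\Lambda)$, with $\QI(\Lambda)/\Lambda\cong\Out(\Lambda)\cong K$.
\end{corollary}

The idea of the construction is to glue standard pieces along hyperplanes, some of them by maps that the symmetries of $\Gamma$ cannot account for. These defects are visible in the universal cover. We place them so that the neighbors of each vertex can be told apart, which forces the automorphism group to act freely. The rigidity theorem of Xie \cite{Xie06} then identifies the automorphism group with the quasi-isometry group.

We briefly review what was known. Quasi-isometric rigidity of Fuchsian buildings is due to Bourdon--Pajot \cite{BP00} in the right-angled case and to Xie \cite{Xie06} in general. Bounds--Xie \cite{BX20} applied it to $W_\Gamma$ by showing that the Davis complex is a Fuchsian building, and Shepherd \cite{She24} deduced that every group quasi-isometric to $W_\Gamma$ is commensurable with it. Hu \cite{Hu26} proved that $W_\Gamma$ is graphically discrete exactly when $\Gamma$ is \emph{nonflexible}, that is, when no nontrivial automorphism fixes a vertex star pointwise. No nonflexible finite thick generalized polygon is known.

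On the other hand, \cite[Corollary 4.2]{MSSW} states that uniform lattices in thick hyperbolic buildings are never graphically discrete. Hu observed that the proof assumes that isomorphisms between apartments extend to the building, and left open whether the statement is true. Corollary \ref{cor1} shows that some such assumption is necessary, even when all links are Desarguesian projective planes. We do not decide whether nonflexible polygons exist, and we treat only square chambers.

Free constructions give uncountably many complexes with prescribed links \cite{BB94, GP01}, but they do not provide cocompact groups. Lazarovich \cite{Laz14} identified superstar-transitivity as the condition for uniqueness of the simply connected $\Gamma$-complex. Our two kinds of defect correspond to the two ways in which his condition can fail, and the invariant that detects them is close to the holonomy of Haglund \cite{Hag02}. Euclidean buildings with discrete cocompact automorphism groups are known; see for instance \cite{Rad17}. Hyperbolic groups of finite index in their quasi-isometry groups were found by Kapovich--Kleiner \cite{KK00} and Farb--Mosher \cite{FM02}; those groups have two-dimensional boundaries.

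Section 2 collects the background. In Section 3 we construct the complexes and locate their defects. Section 4 determines the isomorphisms between their universal covers and proves the results above. Section 5 shows that the exceptional polygons are finite in number.

\section{Preliminaries}

Throughout, $\Gamma$ is a finite thick generalized $m$-gon with $m\geq3$. Isomorphisms of graphs and complexes are not required to preserve colors or labels.

\subsection{Generalized polygons}

Our reference is \cite{VM98}. Vertices in the same color class of $\Gamma$ have the same valence. If the two valences agree, then the two classes have the same size. Since $\Gamma$ has no $4$-cycle, two vertices have at most one common neighbor. Hence an automorphism that fixes one color class pointwise is trivial.

\begin{lemma}\label{cases}
If $\Gamma$ is not superstar-transitive, then one of the following holds.
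\begin{enumerate}
\item[(I)] There are vertices $u,v$ and a bijection $\pi:\lk(u)\to\lk(v)$ that is not induced by an automorphism of $\Gamma$ taking $u$ to $v$.
\item[(II)] There are an edge $uw$ and a permutation $\pi$ of $\lk(u)$ fixing $w$ that is not induced by an automorphism of $\Gamma$ fixing $\st(w)$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both fail. Then isomorphisms of vertex stars extend. Given an isomorphism of edge stars, we may therefore compose it with an automorphism so that it fixes both ends of an edge $uw$. It is then the product of a permutation of $\lk(u)\setminus\{w\}$ and a permutation of $\lk(w)\setminus\{u\}$. Each factor extends because (II) fails.
\end{proof}

\subsection{Fuchsian buildings}

Let $\Delta$ be a simply connected $\Gamma$-complex. With Euclidean squares it is CAT($0$). As in \cite{BX20}, we may instead make each square a regular hyperbolic quadrilateral with angles $\pi/m$, and then $\Delta$ is CAT($-1$). Since its links are generalized $m$-gons, it is a hyperbolic building by the local criterion of Gaboriau--Paulin \cite{GP01}. Its apartments are tiled hyperbolic planes. The number of squares on an edge is at least $3$ and depends only on the type of the edge, so $\Delta$ is a Fuchsian building. Its boundary is the Menger curve; see \cite{Bou00, Xie06}.

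\begin{theorem}[Xie \cite{Xie06}]\label{xie}
Every quasi-isometry between two Fuchsian buildings that admit uniform lattices is at finite distance from an isomorphism of cell complexes.
\end{theorem}

An automorphism of $\Delta$ at finite distance from the identity fixes the boundary. It therefore fixes each apartment pointwise and is trivial. Thus, when $\Delta$ admits a uniform lattice,
\begin{equation}\label{QI}
\QI(\Delta)=\Aut(\Delta).
\end{equation}

For the necessity of condition (1) in Theorem \ref{main} we use two further results.

\begin{theorem}[Lazarovich \cite{Laz14}]\label{laz}
If $\Gamma$ is superstar-transitive, then every simply connected $\Gamma$-complex is isomorphic to the Davis complex of $W_\Gamma$.
\end{theorem}

\begin{theorem}[Haglund--Paulin \cite{HP98}; see also {\cite[Theorem A]{Hu26}}]\label{hp}
If a nontrivial automorphism of $\Gamma$ fixes a vertex star pointwise, then the Davis complex of $W_\Gamma$ has a non-discrete automorphism group.
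\end{theorem}

\subsection{Straight and crooked squares}

We regard an edge at a vertex $p$ of a $\Gamma$-complex as a vertex of the link $\Lk(p)$. Let $e$ be an edge from $p$ to $p'$. The squares containing $e$ define an isomorphism $t_e$ from the star of $e$ in $\Lk(p)$ to the star of $e$ in $\Lk(p')$: in each such square, the other side at $p$ is sent to the other side at $p'$. We call $t_e$ the \emph{transport} along $e$.

\begin{definition}\label{straight}
A square is \emph{straight} if the following holds for every cyclic listing $p_0,p_1,p_1',p_0'$ of its corners. Put $e_i=p_ip_i'$, $f=p_0p_1$ and $f'=p_0'p_1'$. Then there are isomorphisms $g_i:\Lk(p_i)\to\Lk(p_i')$ extending $t_{e_i}$, for $i=0,1$, such that
\[
t_{f'}\circ g_0=g_1\circ t_f\quad\text{on the star of $f$ in $\Lk(p_0)$.}
\]
Otherwise the square is \emph{crooked}. A vertex is \emph{singular} if it is a corner of a crooked square.
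\end{definition}

These notions are preserved by isomorphisms and by covering maps.

\section{Square complexes with prescribed defects}

In this section and the next, until the proof of Theorem \ref{main}, we assume that $\Gamma$ is not superstar-transitive. Fix $u$, $\pi$, and either $v$ or $w$, as in Lemma \ref{cases}. Let $R$ be the color class of $u$, let $B$ be the other class, and put $r=|R|$. Note that $\lk(u)$ is a proper subset of $B$.

\subsection{A marked graph}

Let $S$ be the bipartite graph with vertices $a_i^\eta,b_i^\eta$, where $1\le i\le r$ and $\eta\in\mathbb Z/2$, and with edges
\[
a_i^\eta b_j^\eta\quad(j\le i),\qquad a_i^\eta b_j^{\eta+1}\quad(j>i).
\]
It is a double cover of $K_{r,r}$. It is connected because the cycle $a_1b_1a_2b_2$ does not lift to a closed path. Give each edge over $a_ib_j$ the \emph{index} in $\{1,\dots,r\}$ congruent to $j-i+1$ modulo $r$. Every vertex then meets one edge of each index.

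We \emph{mark} the edges $a_i^0b_i^0$, all of which have index $1$, and we mark their endpoints. For a vertex $x$, let $\kappa(x)$ be the pair that records whether $x$ is marked and how many marked neighbors it has.

\begin{lemma}\label{kappa}
The function $\kappa$ is injective on the neighbors of any vertex $x$. The set of its values on these neighbors depends only on $\kappa(x)$.
\end{lemma}

\begin{proof}
The vertices $a_i^0$, $a_i^1$, $b_j^0$, $b_j^1$ have $i$, $r-i$, $r+1-j$, $j-1$ marked neighbors respectively. So $\kappa$ is injective on each side of the bipartition. Two distinct vertices with the same value of $\kappa$ are exchanged by the map $a_i^\eta\leftrightarrow b_{r+1-i}^\eta$, which is an automorphism of the marked graph.
\end{proof}

Let $T$ be the universal cover of $S$, and let $F$ be its deck group, a non-abelian free group. Pull back the indices, the marks and $\kappa$ to $T$, and let $M$ be the set of marked vertices of $T$. Fix a lift $e_*$ of the unmarked edge $a_1^1b_1^1$. It has index $1$, and $\kappa$ takes different values at its two ends.

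A finite index subgroup $H\le F$ is \emph{sparse} if the edges $he_*$, $h\in H$, are pairwise at distance at least $10$. This excludes only finitely many nontrivial elements of $F$ from $H$. Hence sparse subgroups exist by residual finiteness, and their finite index subgroups are sparse. Let $E_H$ be the set of endpoints of the edges $he_*$. It is disjoint from $M$.

\begin{lemma}\label{tree}
Let $H,H'$ be sparse, and let $E\in\{\emptyset,E_H\}$ and $E'\in\{\emptyset,E_{H'}\}$. Suppose that $g\in\Aut(T)$ maps $M\cup E$ onto $M\cup E'$. Then $gM=M$ and $gE=E'$. If $E\ne\emptyset$, then moreover $H=H'$ and $g\in H$.
\end{lemma}

\begin{proof}
Let $Z$ be the symmetric difference of $M$ and $g^{-1}M$, and suppose that $Z\neq\emptyset$. We have $Z\subset E\cup g^{-1}E'$. So $Z$ is covered by two families of edges, and distinct edges in one family are at distance at least $10$.

Join two vertices of $Z$ when their distance is at most $4$, and let $Z_0$ be a component of the resulting graph. We claim that $Z_0$ meets at most one edge of each family. Otherwise take a shortest chain in $Z_0$ whose ends lie on distinct edges of the same family. By minimality its interior vertices all lie on one edge of the other family. Its ends are then at distance at most $4+1+4$, which is impossible. Thus $Z_0$ is finite.

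Choose $x\in Z_0$ and an edge $xy$ such that all of $Z_0$ lies on the side of this edge containing $x$. Let $z\ne x$ be another neighbor of $y$. Any vertex other than $x$ within distance $2$ of $z$ lies on the side of $y$ and within distance $4$ of $x$, so it is not in $Z$. Now $\kappa\circ g$ is computed from $g^{-1}M$ in the same way as $\kappa$ is computed from $M$. Hence these two functions agree at $z$ and at all neighbors of $z$ except $y$, and they differ at $y$. This contradicts Lemma \ref{kappa}, applied to $z$ and $gz$. So $gM=M$, and consequently $gE=E'$.

Suppose that $E\ne\emptyset$. Then $ge_*=h'e_*$ for some $h'\in H'$. The automorphism $h'^{-1}g$ preserves $\kappa$ and $e_*$, so it fixes both ends of $e_*$. By Lemma \ref{kappa}, it fixes all neighbors of any vertex that it fixes. Hence $g=h'$ and $He_*=H'e_*$. As $F$ acts freely on $T$, we get $H=H'$.
\end{proof}

\subsection{The complexes $X_H$}

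Fix a sparse subgroup $H$, put $S_H=T/H$, and let $\bar e_*$ be the image of $e_*$ in $S_H$.

The following auxiliary data will be used to eliminate torsion. Let
\[
D=\langle\sigma,\tau\mid\sigma^2,\tau^2,(\tau\sigma)^6\rangle,\qquad
J=\{1,\tau\sigma,(\tau\sigma)^3\}\cdot\langle\sigma\rangle .
\]
Then $J\sigma=J$. The group $D$ acts faithfully on the hexagon $D/\langle\sigma\rangle$, and $J$ corresponds to three vertices separated by gaps of lengths $1,2,3$. Therefore
\begin{equation}\label{J}
dJ=J\quad\text{only for }d=1.
\end{equation}
For $\beta\in B$ define $\hat\beta\in(\mathbb Z/2)^B\times D$ to be $(\beta,\sigma)$ if $\beta\in\lk(u)$ and $(\beta,\tau)$ otherwise, where $\beta$ also denotes the corresponding basis vector. Let $P$ be the finite group generated by these involutions. For $y\in P$, write $y_\beta\in\mathbb Z/2$ and $\delta(y)\in D$ for its coordinates. The homomorphism $\delta:P\to D$ is onto.

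For an edge $e$ of $S_H$ and $y\in P$, put
\[
\mu(e,y)=\begin{cases}
1&\text{if $e$ lies over a marked edge of $S$,}\\
1&\text{if $e=\bar e_*$ and $\delta(y)\in J$,}\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\mu(e,y)=0$ unless $e$ has index $1$, and $\mu(e,y\hat\beta)=\mu(e,y)$ for $\beta\in\lk(u)$.

Form a graph on the vertex set $V(S_H)\times P\times\mathbb Z/2$ with two kinds of edges.
\begin{itemize}
\item For each edge $e=xx'$ of $S_H$, a \emph{vertical} edge joins $(x,y,\epsilon)$ to $(x',y,\epsilon+\mu(e,y))$. Its index is that of $e$. It is \emph{twisted} if $\mu(e,y)=1$.
\item For each $\beta\in B$, a \emph{horizontal} edge of index $\beta$ joins $(x,y,\epsilon)$ to $(x,y\hat\beta,\epsilon)$.
\end{itemize}
The edges at every vertex are indexed bijectively by $I=\{1,\dots,r\}\sqcup B$.

Next we give each vertex $p=(x,y,\epsilon)$ a \emph{chart}: a bijection $\lambda_p:I\to V(\Gamma)$ that sends $\{1,\dots,r\}$ and $B$ to the two color classes. Fix a bijection $\lambda:I\to V(\Gamma)$ that is the identity on $B$ and has $\lambda(1)=u$. If $\epsilon=0$, let $\lambda_p=\lambda$. If $\epsilon=1$, the chart depends on the case of Lemma \ref{cases}.
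\begin{enumerate}
\item[(I)] Let $\lambda_p=\lambda'$, where $\lambda'$ is a fixed chart with $\lambda'(1)=v$ and $\lambda'|_{\lk(u)}=\pi$. Such a chart exists even if $v\in B$, because then the two valences agree and $|R|=|B|$.
\item[(II)] Extend $\pi$ by the identity to a permutation of $V(\Gamma)$. Let $\lambda_p=\lambda$ if $y_w=0$, and $\lambda_p=\pi\circ\lambda$ if $y_w=1$.
\end{enumerate}
In both cases the following properties are immediate.
\begin{enumerate}
\item[(a)] $\lambda_p(1)$ is adjacent to $\lambda_p(\beta)$ if and only if $\beta\in\lk(u)$.
\item[(b)] The two ends of an untwisted vertical edge have the same chart.
\item[(c)] The charts at the ends of a horizontal edge of index $\beta$ agree on $\{1,\dots,r\}\cup\{\beta\}$.
\end{enumerate}
For (c) in case (II), note that $y_w$ changes only when $\beta=w$, and that $\pi(w)=w$.

\begin{lemma}\label{squares}
Let $1\le i\le r$ and $\beta\in B$, and suppose that $\lambda_p(i)$ and $\lambda_p(\beta)$ are adjacent. Then the path from $p$ with indices $i,\beta,i,\beta$ is a $4$-cycle, and $\lambda_q(i)$ and $\lambda_q(\beta)$ are adjacent at each of its vertices $q$.
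\end{lemma}

\begin{proof}
The first two coordinates return to their initial values. If $i\ne1$, neither vertical edge of the path is twisted, so the path closes, and adjacency follows from (b) and (c). If $i=1$, then $\beta\in\lk(u)$ by (a). So the two vertical edges are both twisted or both untwisted, and again the path closes. Adjacency then follows from (a).
\end{proof}

Attach one square along each of these $4$-cycles, and let $X_H$ be a connected component of the result. Each chart $\lambda_p$ is an isomorphism $\Lk(p)\to\Gamma$, so $X_H$ is a finite $\Gamma$-complex. Every pair $(x,y)$ occurs among its vertices, and
\begin{equation}\label{size}
|V(X_H)|\le 8r\,|P|\,[F:H].
\end{equation}
Let $\Delta_H$ be its universal cover. It is a Fuchsian building with uniform lattice $\pi_1(X_H)$. The type of a vertex in this building is given by the side of $x$ in the bipartition and by the parity of $\sum_\beta y_\beta$.

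\begin{prop}\label{singular}
A vertex of $X_H$ is singular if and only if it lies on a twisted edge.
\end{prop}

\begin{proof}
Opposite sides of a square have the same index. So, read in the charts, the transport from $p$ to $p'$ is a restriction of $\lambda_{p'}\lambda_p^{-1}$. By (b) and (c), it is the identity unless the edge is twisted. A square with no twisted side is therefore straight: take $g_0$ and $g_1$ to be the identity in the charts. If one vertical side of a square is twisted, so is the other. Hence every singular vertex lies on a twisted edge.

Conversely, let $e$ be a twisted edge, oriented from $\epsilon=0$ to $\epsilon=1$. In case (I), $t_e$ sends $u$ to $v$ and equals $\pi$ on $\lk(u)$. It does not extend to an isomorphism of links, so every square containing $e$ is crooked.

In case (II), consider the square containing $e$ whose horizontal sides have index $w$. Let $e_0$ and $e_1$ be its vertical sides with $y_w=0$ and $y_w=1$ respectively. In the charts, $t_{e_0}$ is the identity of $\st(u)$, the map $t_{e_1}$ is $\pi$, and both horizontal transports are the identity of $\st(w)$. If the square were straight, there would be automorphisms $g_0,g_1$ of $\Gamma$ that extend $t_{e_0},t_{e_1}$ and agree on $\st(w)$. Then $g_0^{-1}g_1$ would fix $\st(w)$ pointwise and induce $\pi$ on $\lk(u)$, contrary to (II). So this square is crooked, and both ends of $e$ are singular.
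\end{proof}

\section{Proofs of the main results}

We pull back all the structure above to $\Delta_H$. In particular we have a projection $\pr:\Delta_H\to S_H$ that collapses the horizontal edges, and we have the functions $\kappa$ and $\delta$ on the vertices.

A reduced path of vertical edges is a local geodesic for the CAT($0$) metric, since no two vertical edges at a vertex span a square. So the components of the union of the vertical edges are trees, which we call \emph{vertical trees}. \emph{Horizontal trees} are defined in the same way.

The map $\pr$ restricts to a covering on each vertical tree. This identifies the tree with $T$, uniquely up to an element of $H$. The function $\delta$ is constant on a vertical tree, and we call the tree \emph{special} if its value lies in $J$. Special trees exist. By Proposition \ref{singular}, the set of singular vertices of a vertical tree is $M\cup E_H$ if the tree is special, and $M$ otherwise.

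\begin{lemma}\label{iso}
Let $H,H'$ be sparse, and let $g:\Delta_H\to\Delta_{H'}$ be an isomorphism. Then $H=H'$, the map $g$ permutes the special vertical trees, and $\pr\circ g=\pr$.
\end{lemma}

\begin{proof}
At each vertex, the division of the edges into vertical and horizontal ones is the bipartition of the connected graph $\Gamma$. Since $\Delta_H$ is connected, $g$ either preserves the two kinds of edges everywhere or exchanges them everywhere. Every vertical tree contains a singular vertex, whereas a horizontal tree lying over $a_2^1\in S$ contains none. Hence $g$ preserves the two kinds of edges.

So $g$ maps vertical trees to vertical trees and preserves their singular vertices. Apply Lemma \ref{tree} to each vertical tree. It shows that $g$ preserves $\kappa$, and that a tree is special exactly when its image is. Applied to a special tree, it also gives $H=H'$ and $\pr(gp)=\pr(p)$ for all vertices $p$ of that tree.

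The equality $\pr(gp)=\pr(p)$ passes from $p$ to its horizontal neighbors, because $\pr$ is constant on horizontal edges. It passes to its vertical neighbors because $\kappa$ distinguishes them (Lemma \ref{kappa}). By connectedness it holds everywhere.
\end{proof}

\begin{theorem}\label{free}
For every sparse $H$, the group $G_H=\Aut(\Delta_H)$ acts freely and cocompactly on $\Delta_H$.
\end{theorem}

\begin{proof}
The action is cocompact because $G_H$ contains $\pi_1(X_H)$. Let $g\in G_H$. By Lemma \ref{iso}, $g$ preserves the indices of the vertical edges.

Suppose that $g$ fixes a vertex $p$. Then it fixes one color class of $\Lk(p)$ pointwise, and hence all of $\Lk(p)$. So it fixes all neighbors of $p$, and by connectedness $g=1$.

Now suppose that $g\ne1$ fixes some point. Then it stabilizes an edge or a square. Since $\pr\circ g=\pr$, it can neither invert a vertical edge nor exchange the two horizontal sides of a square. As $g$ fixes no vertex, it must invert a horizontal edge. Let $L$ be the horizontal tree containing that edge, so that $gL=L$.

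By (a), a horizontal edge has its index in $\lk(u)$ exactly when it spans a square with a vertical edge of index $1$. This property is preserved by $g$. Along such an edge $\delta$ is multiplied on the right by $\sigma$, and along any other horizontal edge it is multiplied on the right by $\tau$. Therefore $d=\delta(gp)\delta(p)^{-1}$ does not depend on the vertex $p\in L$. Since $g$ inverts an edge of $L$, we have $d\ne1$. But $\delta$ maps the vertices of $L$ onto $D$, and $g$ permutes the special vertical trees. Hence $dJ=J$, contradicting \eqref{J}.
\end{proof}

It follows that $Y_H=\Delta_H/G_H$ is a finite $\Gamma$-complex covered by $X_H$, with fundamental group $G_H$. By \eqref{QI}, the group $G_H$ is rigid.

\begin{proof}[Proof of Theorem \ref{main}]
The complexes $Y_H$ show that (1) implies (3).

If $X$ is as in (3), then \eqref{QI} shows that the automorphism group of its universal cover is $\pi_1(X)$. So (3) implies (2).

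Finally, suppose that $\Gamma$ is superstar-transitive, and take any edge $uw$. By thickness, the star of this edge has an automorphism that fixes $\st(w)$ pointwise and transposes two neighbors of $u$. This automorphism extends to $\Gamma$. By Theorems \ref{laz} and \ref{hp}, every simply connected $\Gamma$-complex has a non-discrete automorphism group. So (2) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\Delta$ be the universal cover of the given complex, so that $G=\Aut(\Delta)=\QI(\Delta)$. A quasi-isometry $\Lambda\to\Delta$ gives a proper, cobounded quasi-action of $\Lambda$ on $\Delta$, and hence a homomorphism $\Lambda\to G$. Every point of $\Delta$ is the center of an ideal triangle in an apartment. By stability of quasi-geodesics, the distance from a quasi-isometry to the isometry with the same boundary map is therefore bounded in terms of the quasi-isometry constants. So $\Lambda$ acts geometrically on $\Delta$. Consequently $\Lambda\to G$ has finite kernel and its image has finite index.

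In particular $\Lambda$ is a non-elementary hyperbolic group whose image in $\QI(\Lambda)\cong G$ has finite index. Every such group is graphically discrete by \cite[Example 2.29 and Theorem 3.27]{MSSW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
As in \cite{GL14}, the lower bound comes from counting subgroups of a free group. Fix a sparse subgroup $H_0$. It is free of rank at least $2$, so it has at least $k!$ subgroups of index $k$. Indeed, let one free generator act on $\{1,\dots,k\}$ as a fixed $k$-cycle, a second as an arbitrary permutation, and the others trivially. The resulting $k!$ pointed actions are transitive and pairwise non-isomorphic.

All these subgroups $H$ are sparse. By Theorem \ref{xie} and Lemma \ref{iso}, the corresponding rigid groups $G_H$ are pairwise non-quasi-isometric. By \eqref{size}, $Y_H$ has at most $C_0k$ vertices, where $C_0$ does not depend on $k$. Taking $k=\lfloor n/C_0\rfloor$ gives the lower bound.

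For the upper bound, identify each vertex link of a $\Gamma$-complex with $\Gamma$. The complex is then determined by the pairing of its at most $n|V(\Gamma)|$ half-edges, together with the transport along each edge. There are at most $n^{Cn}$ choices for these data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Lemma \ref{iso}, the map $\pr$ descends to $Y_H$ and induces a homomorphism $G_H\to\pi_1(S_H)=H$. A component of the union of the vertical edges of $X_H$ covers $S_H$ with degree at most $2$. So the image of this homomorphism has index at most $2$ in $H$. If $[F:H]$ is large, the image is a free group of large rank and maps onto $K$.

Let $\Lambda$ be the kernel of the resulting surjection $G_H\to K$. It is the fundamental group of a finite cover of $Y_H$, and $\QI(\Lambda)=G_H$. An automorphism $\phi$ of $\Lambda$ is a quasi-isometry, and its class in $G_H$ conjugates each $\gamma\in\Lambda$ to $\phi(\gamma)$. An element of $G_H$ that centralizes $\Lambda$ has bounded displacement and is trivial. Hence $\Aut(\Lambda)\cong G_H$ and $\Out(\Lambda)\cong G_H/\Lambda\cong K$.
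\end{proof}

\section{The exceptional polygons}

Exceptions to Theorem \ref{main}(1) do occur: the incidence graph of the Fano plane is superstar-transitive. We show that they are rare, using the following standard facts from \cite{VM98}.

By the Feit--Higman theorem, $m\in\{3,4,6,8\}$. If the two valences are $s+1$ and $t+1$, then $s\le t^3$ by the inequalities of Higman and Haemers--Roos. If an automorphism fixes a $2m$-cycle pointwise, its fixed subgraph is a generalized $m$-gon. Finally, a generalized $m$-gon with two adjacent vertices of valence at least $3$ is thick.

\begin{prop}\label{finite}
Only finitely many finite thick generalized $m$-gons with $m\ge3$ are superstar-transitive. No projective plane of order at least $4$ is among them.
\end{prop}

\begin{proof}
Let $\Gamma$ be superstar-transitive, and let $uw$ be an edge whose ends have valences $s+1\ge t+1$ respectively. Every permutation of $\lk(u)\setminus\{w\}$ is induced by an automorphism that fixes $\st(w)$ pointwise.

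Suppose that $m=3$, and regard $w$ as a point. Such an automorphism is a central collineation with center $w$. On the line $u$ it either is the identity or fixes at most two points. A transposition fixes $s-1$ points, so $s\le3$.

Now suppose that $m=2k$, where $k\le4$. It suffices to bound $s$, so assume that $s$ is large. The least prime $\ell$ not dividing $st$ is $O(\log s)$. Take an automorphism that fixes $\st(w)$ pointwise and acts on $\lk(u)$ as an $\ell$-cycle. A suitable power $g$ of it has the same properties and has $\ell$-power order. There are $(st)^k$ edges opposite to $uw$, so $g$ fixes one of them. Hence $g$ fixes a $2m$-cycle pointwise. Its fixed subgraph $\Gamma'$ is then a thick generalized $m$-gon with valences $s'+1$ and $t+1$, where $s'=s-\ell$.

Put $\theta(x)=1+x+\dots+x^{k-1}$. The color class of $w$ has $(s+1)\theta(st)$ vertices in $\Gamma$ and $(s'+1)\theta(s't)$ vertices in $\Gamma'$. The color class of $u$ has $(t+1)\theta(s't)$ vertices in $\Gamma'$, and each of these has $\ell$ neighbors outside $\Gamma'$. All these neighbors are distinct, because a vertex with two fixed neighbors is fixed. Therefore
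\[
\ell(t+1)\theta(s't)\le(s+1)\theta(st)-(s'+1)\theta(s't).
\]
Since $\theta(st)/\theta(s't)\le(s/s')^{k-1}$ and $\ell/s\to0$ as $s\to\infty$, we obtain
\[
\ell(t+1)\le(s+1)(s/s')^{k-1}-(s'+1)=(k+o(1))\,\ell .
\]
Thus $t\le 3$ once $s$ is large, which contradicts $s\le t^3$.
\end{proof}

\end{document}
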